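\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\sfa{{\sf a}}
\newcommand\sfp{{\sf p}}
\newcommand\bR{\mathbb{R}}
\newcommand\bM{\mathbb{M}}
\newcommand\cA{\mathcal{A}}
\newcommand\cL{\mathcal{L}}
\newcommand\osc{\operatorname{osc}}

\begin{document}

\title[Parabolic equations with large Morrey drift]
{On $L_p$-estimates for parabolic equations with large Morrey drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Krylov's $L_p$-estimates for the evolution family of a
divergence form parabolic operator with Morrey drift hold, for large $p$,
with no restriction on the size of the drift if and only if the Morrey
exponent $p_0$ is at least $d+1$. For $d+1<p_0<d+2$ the largest admissible
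Morrey norm is of order $(\ln p)^{1-1/p_0}$.
\end{abstract}

\maketitle

\section{Introduction}

We study the evolution family of the operator
\begin{equation}\label{op}
\cL u=\partial_tu+(1/2)D_i\big(a^{ij}D_ju+\sfa^iu\big)+b^iD_iu,
\end{equation}
mainly when $\sfa=0$. It is then the family of transition operators of a
diffusion process, which for the unit matrix $a$ solves
\begin{equation}\label{sde}
x_t=x_0+w_t+\int_0^tb(s,x_s)\,ds.
\end{equation}
In Theorem 2.1 of \cite{Kr} N.V. Krylov estimated this family in $L_p$
independently of the regularity of the coefficients. His assumption is that
$\sfa$ and $b$ are {\em small\/} in the scale invariant parabolic Morrey
class with an exponent $p_0>2$. Small Morrey norms are also the setting of
the weak and strong solvability results in \cite{Ki} and \cite{Kr_book}.
Our goal is to find out when the smallness of $b$ can be dropped.

There is a well-known obstacle. The drift $-cx/|x|^2$ is in the Morrey class
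for every $p_0<d$, and for large $c$ equation \eqref{sde} has no solutions
starting from the origin (see \cite{BFGM}). For form-bounded drifts one can
increase the admissible size by increasing $p$, but only up to a finite
limit (see \cite{KoS}, \cite{KiS}). Large critical drifts are allowed in the
local theory of Nazarov and Ural'tseva \cite{NU} under a sign condition on
$\operatorname{div}b$. Without such a condition, Morrey drifts of any size
with $p_0=d+1$ were considered by G. Chen \cite{Ch} in connection with
Aleksandrov's estimate and Harnack's inequality for nondivergence form
equations. That paper, which we do not use, does not treat $L_p$-bounds of
the evolution family.

The example above might suggest that the threshold is $p_0=d$. We prove that
it is $p_0=d+1$. For $p_0\geq d+1$ both estimates of \cite{Kr} hold for
drifts of any size if $p$ is large. For $p_0<d+1$ they fail, for all finite
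$p$, on a bounded set of drifts. For $d+1<p_0<d+2$ we also find the sharp
relation between $p$ and the size of $b$.

A large drift cannot be absorbed after integration by parts. Instead we
surround the starting point by a parabolic sphere from {\em every\/} point
of which the large part of the drift has bounded energy, and we apply
Girsanov's theorem once the process has reached this sphere. In another
setting, a choice of good spheres is used in \cite{AD}. The treatment of
$|b|^2\,dxdt$ as a Carleson measure is in the spirit of \cite{HL}.

The counterexample is a drift that carries the process arbitrarily far in
unit time. Fast moving structures occur in the supercritical examples of
\cite{AD}. In a scale invariant class the difficulty is that such a
structure loses the process with a fixed probability at each step. We
overcome this by repeating everything twice on each scale, borrowing von
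Neumann's idea \cite{vN} of building a reliable device from unreliable parts.

As in \cite{Kr}, the coefficients are assumed to be smooth in $x$, and the
point is that no constant depends on this smoothness.

We finish the introduction with notation. Throughout $d\geq2$, and
$z=(t,x)$ are points of $\bR^{d+1}$. The quantity
$\|z\|=\max(|t|^{1/2},|x|)$ satisfies the triangle inequality. Let $B_r(x)$
be the open ball in $\bR^d$ and
$$
C_r(z)=[t,t+r^2)\times B_r(x),\qquad Q_r(z)=\{z':\|z'-z\|<r\}.
$$
The center is omitted if it is the origin. We write $|F|$ for Lebesgue
measure, $I_F$ for the indicator, $\bM$ for the Hardy--Littlewood maximal
operator in $\bR^d$, and set $|x|_\infty=\max_i|x^i|$, $q'=q/(q-1)$,
$e_1=(1,0,\dots,0)$.

\section{Main results and discussion}

Fix $\delta\in(0,1]$ and $\rho_0\in(0,\infty)$. Let $a(t,x)$ be a symmetric
matrix with eigenvalues in $[\delta,\delta^{-1}]$. We take $a,\sfa,b$ Borel,
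infinitely differentiable in $x$, and bounded together with each
$x$-derivative. For $\rho\leq\infty$ the Morrey norm is
$$
\hat b_{q,\rho}=\sup_{r\leq\rho}\sup_z\,
r\Big(\frac1{|C_r|}\int_{C_r(z)}|b|^q\,dxdt\Big)^{1/q},
$$
and similarly for other fields. It increases with $q$. For $T>0$ and
$f\in C_0^\infty(\bR^d)$ let $u$ be the bounded solution of
$$
\cL u=0\quad\text{in}\quad[0,T]\times\bR^d,\qquad u(T,\cdot)=f.
$$

Theorem 2.1 of \cite{Kr} bounds both terms on the left in \eqref{main} below
when $p_0\in(2,d+2]$ and $p=2n$, where $n=1$ or $n$ is even. It requires
$e^{\lambda\rho_0}\hat\sfa_{p_0,\rho_0}$ and
$e^{\lambda\rho_0}\hat b_{p_0,\rho_0}$ not to exceed certain constants in
$(0,1)$. In our first result a drift of arbitrary size is added to a small
one.

\begin{theorem}\label{th1}
There are $\varepsilon_0\in(0,1)$ and $N_0\geq4$, depending only on
$d,\delta$, with the following property. Let $M\geq1$, $\sfa=0$, and
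$b=b_S+b_L$, where the summands are bounded and Borel,
\begin{equation}\label{ass}
\hat b_{S,2,\rho_0}\leq\varepsilon_0,\qquad \hat b_{L,p_0,\rho_0}\leq M,
\qquad p_0\geq d+1-\frac1{N_0M^{d+1}}.
\end{equation}
Then for $p\geq\exp(N_0M^{d+1})$ and $\lambda\geq0$
\begin{multline}\label{main}
\int_{\bR^d}|u(0,x)|^pe^{-\lambda|x|}\,dx
+\int_0^T\!\!\int_{\bR^d}|u|^{p-2}|Du|^2e^{-\lambda|x|}\,dxdt\\
\leq Ne^{N(\rho_0^{-2}+\lambda^2)T}\int_{\bR^d}|f|^pe^{-\lambda|x|}\,dx.
\end{multline}
Furthermore, if $0<r:=\sqrt{T-t}\leq\rho_0/N$, then
\begin{equation}\label{point}
|u(t,x)|^p\leq Nr^{-d}\int_{\bR^d}e^{-|x-y|/r}|f(y)|^p\,dy.
\end{equation}
The constants $N$ depend only on $d,\delta,M,p$.
\end{theorem}

In particular, $p_0=d+1$ is allowed for every $M$. For instance, the
estimates are uniform over all $b$ with
$|b|\leq c|x|^{-\gamma}(|x|+|t|^{1/2})^{\gamma-1}$, where
$0\leq\gamma<d/(d+1)$ and $c$ is any fixed number. By duality, \eqref{point}
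is a bound in $L_{p'}$ for the transition density at each fixed time.

The second result says that $d+1$ cannot be lowered.

\begin{theorem}\label{th2}
Let $1\leq p_0<d+1$, $a=(\delta^{ij})$, $\sfa=0$, $T=1$. There are
$M=M(d,p_0)$, $f\in C_0^\infty(\bR^d)$ with $0\leq f\leq1$, numbers
$\ell_k\to\infty$, and drifts $b_k$ with $\hat b_{k,p_0,\infty}\leq M$, such
that the solutions $u_k$ with terminal data $f(x-\ell_ke_1)$ satisfy
$$
u_k(0,\cdot)\geq1/2\quad\text{on}\quad[0,\ell_k]\times[-1,1]^{d-1}.
$$
Hence, for every $p\in[1,\infty)$ and $\lambda\geq0$, estimate \eqref{main}
does not hold with $N$ independent of $k$.
\end{theorem}

\begin{remark}
Extend $u_k$ by zero for $t>1$. For large $k$ it is a solution in
$\bR\times B_{\ell_k/2}$, $0\leq u_k\leq1$, and $u_k(0,0)-u_k(1,0)\geq1/2$.
After a dilation we see that for $p_0<d+1$ the Morrey norm of $b$ controls
no modulus of continuity of bounded solutions. Since $a$ is constant, this
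also shows that the exponent $d+1$ in \cite{Ch} cannot be lowered.
\end{remark}

Next we determine how large $p$ has to be.

\begin{theorem}\label{th3}
Let $2<p_0<d+2$, $M\geq1$, $\sfa=0$. There is $N_1=N_1(d,\delta,p_0)$ such
that the following holds.

(i) If $p_0>d+1$, $\hat b_{p_0,\rho_0}\leq M$, and
$p\geq\exp(N_1M^{p_0'})$, then \eqref{main} and \eqref{point} hold with
$N=N(d,\delta,p_0,M,p)$.

(ii) If $M\geq N_1$ and $1\leq p\leq\exp(M^{p_0'}/N_1)$, then, for
$a=(\delta^{ij})$ and $T=1$, the ratio $\|u(0,\cdot)\|_{L_p}/\|f\|_{L_p}$ is
unbounded on the set of $f,b$ with $\hat b_{p_0,\infty}\leq M$.
\end{theorem}

Let $\beta(p_0,p)$ be the best smallness constant for the drift. By this we
mean the supremum of those $M$ for which, with $T=1$ and $\sfa=0$, the above
ratio is bounded over all $f,a,b$ such that $\hat b_{p_0,1}\leq M$. By the
case $n=1$ of Krylov's theorem, the maximum principle, and interpolation,
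$\inf_{p\geq2}\beta(p_0,p)>0$. Together with the three theorems this gives
the following.

\begin{corollary}
For $2\leq p<\infty$ and $\beta=\beta(p_0,p)$ we have, with
$N=N(d,\delta,p_0)$,
\begin{align*}
N^{-1}&\leq\beta\leq N&&\text{if}\quad 2<p_0<d+1,\\
N^{-1}(\ln p)^{1/(d+1)}&\leq\beta\leq N(\ln p)^{d/(d+1)}
&&\text{if}\quad p_0=d+1,\\
N^{-1}(\ln p)^{1-1/p_0}&\leq\beta\leq N(\ln p)^{1-1/p_0}
&&\text{if}\quad d+1<p_0<d+2.
\end{align*}
Moreover, $\sup_p\beta(p_0,p)\to\infty$ as $p_0\uparrow d+1$.
\end{corollary}

We do not know the exact order of growth of $\beta$ for $p_0=d+1$.

The last result explains why we set $\sfa=0$: in the presence of a large
drift no smallness of the Morrey norm of $\sfa$ suffices.

\begin{theorem}\label{th4}
Let $2<p_0<d+2$, $a=(\delta^{ij})$, $T=1$. There are $M=M(d,p_0)$ and
$f\in C_0^\infty(\bR^d)$ such that for any $\varepsilon\in(0,1)$ and
$K<\infty$ one can find $\sfa,b$ with
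$\hat\sfa_{p_0,\infty}\leq\varepsilon$, $\hat b_{p_0,\infty}\leq M$, and
$u(0,\cdot)\geq K$ on $B_1$.
\end{theorem}

\begin{remark}
On the other hand, $\sfa$ may be large if $b=0$. After time reversal the
adjoint operator then has only the drift $-\sfa/2$. If this drift satisfies
the assumptions of Theorem \ref{th1} or Theorem \ref{th3} (i), we get
$\|u(0,\cdot)\|_{L_{p'}}\leq N\exp(N\rho_0^{-2}T)\|f\|_{L_{p'}}$ for the $p$
indicated there.
\end{remark}

\section{Potentials of processes with small drift}

In Sections 3--6 we have $\sfa=0$, and the constants $N$ depend only on
$d,\delta$ unless stated otherwise. We freely use translations and the
dilations $(a,b)\to(a,rb)(r^2t,rx)$. These preserve $\delta$ and the Morrey
norms, with $\rho_0$ replaced by $\rho_0/r$.

For bounded Borel $b$ and $z=(t,x)$ let $P^b_z$ be the law of the solution of
$$
dx_s^i=(\sqrt a)^{ik}(s,x_s)\,dw^k_s+\big((1/2)D_ja^{ij}+b^i\big)(s,x_s)\,ds,
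\quad s\geq t,\quad x_t=x.
$$
This is a strong Markov family, and $u(z)=E^b_zf(x_T)$. Set $z_s=(s,x_s)$ and
$$
G^bg(z)=E^b_z\int_t^\infty g(z_s)\,ds.
$$

Let $\sfp(z,z')$, $z'=(s,y)$, be the transition density for $b=0$, extended
by zero for $s\leq t$. By the theorems of Aronson \cite{Ar} and Nash
\cite{Na}, for $s>t$,
\begin{equation}\label{gauss}
N^{-1}e^{-N|x-y|^2/(s-t)}\leq(s-t)^{d/2}\sfp(z,z')\leq Ne^{-|x-y|^2/(N(s-t))},
\end{equation}
so that $\sfp(z,z')\leq N\|z-z'\|^{-d}$, and there is
$\alpha=\alpha(d,\delta)\in(0,1/4]$ such that
\begin{equation}\label{nash}
|\sfp(z,z')-\sfp(z_1,z')|\leq N\frac{\|z-z_1\|^{2\alpha}}{\|z-z'\|^{d+2\alpha}}
\quad\text{if}\quad\|z-z'\|\geq2\|z-z_1\|.
\end{equation}

The next lemma is a form of the standard entropy inequality. In it $b^*$ is
either bounded or a square integrable function of time only.

\begin{lemma}\label{entropy}
Let $\cA$ be an event determined by the trajectory on $[t,T]$. If
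$$
P_z^{b^*}(\cA)\geq\pi>0,\qquad E_z^{b^*}\int_t^T|b-b^*|^2(z_s)\,ds\leq K,
$$
then $P^b_z(\cA)\geq\exp(-N(1+K)/\pi)$.
\end{lemma}

Proof. By Girsanov's theorem $dP^b_z/dP^{b^*}_z=e^\xi$ on $[t,T]$. Here
$\xi=m_T-\langle m\rangle_T/2$ and $m$ is a $P^{b^*}_z$-martingale with
$E_z^{b^*}\langle m\rangle_T\leq K/\delta$. Hence
$E_z^{b^*}|\xi|\leq N(1+K)$. Jensen's inequality for
$P_z^{b^*}(\,\cdot\mid\cA)$ gives
$P^b_z(\cA)\geq\pi\exp(-N(1+K)/\pi)$, and $\pi\geq e^{-1/\pi}$. \qed

\begin{lemma}\label{small}
There is $\varepsilon_1=\varepsilon_1(d,\delta)>0$ such that the following
holds for bounded Borel $b$ with compact support and
$\hat b_{2,\infty}\leq\varepsilon_1$.

(i) If a bounded Borel $g\geq0$ vanishes outside $Q_r(z_0)$ and
\begin{equation}\label{atom}
\int_{Q_\rho(z)}g\,dxdt\leq\mu\rho^d(\rho/r)^\alpha
\quad\text{for all $z$ and $\rho\leq r$},
\end{equation}
then $G^bg(z)\leq N\mu(1+\|z-z_0\|/r)^{-3/2}$.

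(ii) If $\tau$ is the first exit time of $z_s$ from $C_r(z)$, then
$E^b_z(\tau-t)\geq r^2/N$.
\end{lemma}

Proof. {\em Step 1. Zero drift\/}. Set $\ell(z)=1+\|z\|$ and
$$
\omega(z,\rho)=\frac{\rho^\alpha}{(\ell(z)+\rho)^{3/2+\alpha}},\qquad
[h]=\sup_{z,\rho}\frac1{\rho^d\omega(z,\rho)}\int_{Q_\rho(z)}|h|\,dxdt.
$$
Restricting the supremum to $\rho\leq\ell(z)/4$ changes it by at most a
factor $N$. Indeed, the layer $\{2^k\leq\ell<2^{k+1}\}$ is covered by $N$
sets $Q_{2^{k-2}}(z')$ with centers in it. Hence the integral of $|h|$ over
the layer is at most $N2^{k(d-3/2)}$ times the restricted supremum. If
$\rho>\ell(z)/4$, then $Q_\rho(z)\subset Q_{5\rho}$, and the sum over the
relevant layers gives $N\rho^{d-3/2}\leq N\rho^d\omega(z,\rho)$.

Let $h$ be bounded with compact support and $v=G^0h$. Then
\begin{equation}\label{sup}
|v(z)|\leq N[h]\int_0^\infty\omega(z,s)\,\frac{ds}s\leq N[h]\ell^{-3/2}(z).
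\end{equation}
Take $\rho\leq\ell(z)/2$ and $z_1\in Q_\rho(z)$. We split the integral
defining $v$ into the parts over $Q_{2\rho}(z)$ and its complement and use
\eqref{nash} in the second part. This bounds $|v(z)-v(z_1)|$ by
$$
N[h]\int_0^{6\rho}\big(\omega(z,s)+\omega(z_1,s)\big)\frac{ds}s
+N[h]\int_\rho^\infty\Big(\frac\rho s\Big)^{2\alpha}\omega(z,s)\frac{ds}s
\leq N[h]\omega(z,\rho).
$$
Now let $\rho\leq\ell(z)/4$. Multiply the equation
$\partial_tv+(1/2)D_i(a^{ij}D_jv)=-h$ by $\zeta^2(v-v(z))$, where $\zeta$ is
a standard cut-off function in $Q_{2\rho}(z)$, and integrate by parts. We get
$$
\int_{Q_\rho(z)}|Dv|^2\,dxdt\leq N[h]^2\rho^d\omega^2(z,\rho).
$$
The integral of $|b|^2$ over $Q_\rho(z)$ is at most
$N\varepsilon_1^2\rho^d$. Therefore
\begin{equation}\label{contr}
[b^iD_iG^0h]\leq N\varepsilon_1[h].
\end{equation}

{\em Step 2\/}. In (i) we may take $r=1$, $z_0=0$, and then $[g]\leq N\mu$.
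By the standard theory for bounded drifts (see \cite{Kr_08}), $v=G^bg$ is
locally in $W^{1,2}_q$ for all $q<\infty$ and $\cL v=-g$. In particular, $Dv$
is locally bounded. Thus $h=g+b^iD_iv$ is bounded with compact support,
$[h]<\infty$, and $v=G^0h$. For small $\varepsilon_1$ estimate \eqref{contr}
yields $[h]\leq2[g]$ and $[h-g]\leq N\varepsilon_1[g]$. By \eqref{sup} this
proves (i) and also shows that $|G^bg-G^0g|\leq N\varepsilon_1[g]$.

To prove (ii) take $g=I_{C_1}$. By \eqref{gauss}, $G^0g(0)\geq2c$ with
$c=c(d,\delta)>0$. Hence $G^bg(0)\geq c$ if $\varepsilon_1$ is small. By (i),
$G^bg\leq c/2$ outside $Q_R$ for some $R=R(d,\delta)$. For the exit time
$\tau$ from $C_R$ the strong Markov property gives $c\leq E_0^b\tau+c/2$. A
dilation finishes the proof. \qed

\section{Hitting probabilities for large drifts}

We first split off the part of the drift that is not small.

\begin{lemma}\label{split}
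Let $\eta\in[0,1/4]$, $q=d+1-\eta$, $\varepsilon\in(0,1)$, and let $b$ be a
bounded Borel field vanishing outside $C_1$. Then $b=b'+b''$, where
$|b'|\leq|b|$, $\hat b'_{2,\infty}\leq N(d)\varepsilon$, and $|b''|^2$ is a
finite sum of functions $g_i$. Each $g_i$ satisfies the assumptions of Lemma
\ref{small} (i) with some $z_i,r_i,\mu_i$ in place of $z_0,r,\mu$, and
\begin{equation}\label{pack}
\sum_i\mu_ir_i^{1+\eta}\leq N(d,\varepsilon)\int_{C_1}|b|^q\,dxdt.
\end{equation}
\end{lemma}

Proof. By a box of size $r=2^m$, $m\in\mathbb Z$, we mean a cell of the
dyadic grid with step $r^2$ in $t$ and $r$ in each $x^i$. For $k\geq0$ let
$S_k=\{\varepsilon2^k<|b|\leq\varepsilon2^{k+1}\}$. Only finitely many $S_k$
are nonempty.

Fix $k$, and for $j=1,2,\dots$ successively inspect all boxes of size
$2^{j-k}$. If what is left of $S_k$ in such a box has measure greater than
$2^{-k(d+2)}2^{3j/2}$, remove this set from $S_k$ and call it a {\em piece}.
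This produces finitely many pieces and a remainder.

The remainder obeys the threshold in all boxes of size at least $2^{-k}$
(for $j=0$ this is trivial). A piece removed at step $j$ obeys the thresholds
of the previous steps, so its total measure is at most $2^{d+2}$ times the
threshold of step $j-1$. Consequently, if $F$ is a piece or the remainder,
then for all $z,\rho$ and $s=2^k\rho$
$$
|F\cap Q_\rho(z)|\leq N2^{-k(d+2)}\min(s^{d+2},s^{3/2}).
$$
Since $d\geq2$, it follows that
\begin{equation}\label{piece}
\rho^{-d}\int_{F\cap Q_\rho(z)}|b|^2\,dxdt\leq N\varepsilon^2\min(s^2,s^{-1/2}).
\end{equation}

Let $b''=b$ on the union of the pieces of all $S_k$, and $b''=0$ elsewhere.
Sum \eqref{piece} over the remainders, and note that
$|b|\leq\varepsilon I_{C_1}$ outside $\bigcup_kS_k$. This gives
$\hat b'_{2,\infty}\leq N\varepsilon$.

If $F_i$ is a piece of $S_k$ removed at step $j$, set $g_i=|b|^2I_{F_i}$,
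$r_i=d2^{j-k}$, and take any $z_i\in F_i$. The minimum in \eqref{piece} is at
most $s^\alpha$, so \eqref{atom} holds with $\mu_i=N2^{j\alpha}$. Finally,
$1+\eta+\alpha\leq3/2$, whence
$$
\int_{F_i}|b|^q\,dxdt\geq\varepsilon^q2^{-k(1+\eta)}2^{3j/2}
\geq\mu_ir_i^{1+\eta}/N(d,\varepsilon).
$$
The pieces are disjoint, and \eqref{pack} follows. \qed

The following statement has the form of a growth lemma of Krylov and Safonov
\cite{KS}.

\begin{lemma}\label{hit}
There are positive $\varepsilon_0,N_0,\xi$, depending only on $d,\delta$,
such that under \eqref{ass}, for any $r\leq\rho_0$, $z$, and closed $F$ with
$|C_r(z)\setminus F|\leq\xi r^{d+2}$,
$$
P^b_z\big(z_s\text{ hits $F$ before leaving }C_r(z)\big)\geq\exp(-NM^{d+1}).
$$
\end{lemma}

Proof. We may assume that $p_0=d+1-\eta$, where
$0\leq\eta\leq1/(N_0M^{d+1})\leq1/4$. For the given $a,b$ denote by $\pi(r)$
the infimum of the above probability over all admissible $z,F$.

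{\em Step 1. Small drift\/}. Let $b^*$ satisfy the assumptions of Lemma
\ref{small}, $z\in\bar C_{1/2}$, and $|C_1\setminus F|\leq\xi$. Let $\tau$ be
the exit time from $C_1$ and $\cA$ the event that $F$ is hit before $\tau$.
The function $g=I_{C_1\setminus F}$ satisfies \eqref{atom} with $r=1$ and
$\mu=N\xi^{1/(d+2)}$. Also $C_{1/2}(z)\subset C_1$ and
$\tau-t\leq I_\cA+\int_t^\infty g(z_s)\,ds$. By Lemma \ref{small},
$N^{-1}\leq P_z^{b^*}(\cA)+N\xi^{1/(d+2)}$. We fix $\xi$ so small that
\begin{equation}\label{c1}
P^{b^*}_z(\cA)\geq c_1=c_1(d,\delta)>0.
\end{equation}
The drift $b$ is bounded, and only its values in $C_r(z)$ matter. So, after a
dilation, \eqref{c1} shows that $\pi(r)\geq c_1$ for all sufficiently small
$r$.

{\em Step 2. Good spheres\/}. We claim that there is
$K=N(d,\delta)M^{d+1}$ such that, if $0<h\leq1/4$ and $h^{-\eta}\leq e^2$,
then
\begin{equation}\label{rec}
\pi(r)\geq e^{-K}\big(1-(1-\pi(hr))^{1/(32h)}\big),\quad r\leq\rho_0.
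\end{equation}
We may assume that $r=1$ and the process starts at the origin. Write
$b_LI_{C_1}=b'+b''$ by Lemma \ref{split}. Choose $\varepsilon$ there, and
$\varepsilon_0$, so that $b^*=b_SI_{C_1}+b'$ satisfies
$\hat b^*_{2,\infty}\leq\varepsilon_1$. Then $bI_{C_1}=b^*+b''$ and
\begin{equation}\label{Psi}
G^{b^*}|b''|^2(z)\leq N\Psi(z),\qquad
\Psi(z):=\sum_i\mu_i\Big(\frac{r_i}{r_i+\|z-z_i\|}\Big)^{3/2}.
\end{equation}
The average of $\Psi$ over $C_h(z)$ is at most $N\psi(\|z\|)$, where
$$
\psi(\rho)=\sum_i\mu_i\Big(\frac{r_i}{r_i+h+|\rho-\|z_i\|\,|}\Big)^{3/2}.
$$
To see this, note that $\|z-z_i\|\geq|\,\|z\|-\|z_i\|\,|$. If
$r_i+\|z-z_i\|\geq2h$, the bound for the $i$th term holds pointwise in
$C_h(z)$. Otherwise use that the average of $\|\cdot-z_i\|^{-3/2}$ over
$C_h(z)$ is at most $Nh^{-3/2}$. By \eqref{pack},
$$
\int_\bR\psi\,d\rho=4\sum_i\mu_ir_i\Big(\frac{r_i}{r_i+h}\Big)^{1/2}
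\leq4h^{-\eta}\sum_i\mu_ir_i^{1+\eta}\leq NM^{d+1}.
$$
This is where the exponent $d+1$ is used.

Thus $\psi\leq NM^{d+1}$ on a subset of $(0,1/4)$ of measure at least $1/8$.
In this subset we can find points $\rho_1<\dots<\rho_n$ with gaps at least
$2h$ and $n\geq1/(32h)$. By Chebyshev's inequality, for sufficiently large
$N$ the closed set $\Gamma=\{\Psi\leq NM^{d+1}\}$ satisfies
$|C_h(z)\setminus\Gamma|\leq\xi h^{d+2}$ whenever $\|z\|=\rho_j$.

Let $\sigma_j$ be the first time when $\|z_s\|=\rho_j$. Given the past up to
$\sigma_j$, the process hits $\Gamma$ before leaving $C_h(z_{\sigma_j})$ with
probability at least $\pi(h)$, and this attempt is over before
$\sigma_{j+1}$. Hence, with probability at least $1-(1-\pi(h))^n$, it hits
$\Gamma\cap\bar C_{1/2}$ before leaving $C_1$. For
$z\in\Gamma\cap\bar C_{1/2}$, estimates \eqref{c1}, \eqref{Psi} and Lemma
\ref{entropy}, applied to $bI_{C_1}$ and $b^*$, give
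$P^b_z(\cA)\geq e^{-K}$. The strong Markov property now yields \eqref{rec}.

{\em Step 3. Induction on scales\/}. Increase the constant in $K$ so that
$K\geq4$ and $e^{-K}\leq c_1$. Take $h=e^{-2K}$ and any $N_0\geq4$ such that
$N_0M^{d+1}\geq K$. Then $h^{-\eta}\leq e^2$. If $\pi(hr)\geq e^{-K}/2$, then
by \eqref{rec}
$$
\pi(r)\geq e^{-K}\big(1-\exp(-e^K/64)\big)\geq e^{-K}/2.
$$
By Step 1 the inequality $\pi(r)\geq e^{-K}/2$ holds for all small $r$, and
therefore it holds for all $r\leq\rho_0$. \qed

\section{Proof of Theorem \ref{th1}}

For a bounded continuous $\phi\geq0$, $\phi\not\equiv0$, and $t<T$ set
$$
H(t,x)=c_dr^{-d}\int_{\bR^d}e^{-|x-y|/r}\phi(y)\,dy,\qquad r=\sqrt{T-t},
$$
where $c_d^{-1}=\int e^{-|y|}\,dy$. The function $H$ is positive and
continuous, $H(z_s)\to\phi(x_T)$ as $s\uparrow T$, and
\begin{equation}\label{slow}
H(t',x')\leq2^de^{|x'-x|/r}H(t,x)\quad\text{if}\quad r/2\leq\sqrt{T-t'}\leq r.
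\end{equation}
For a process started at time $t$ let $H^*=\sup_{t\leq s<T}H(z_s)$.

\begin{lemma}\label{max}
For $\mu>0$ we have $P^0_z(H^*>\mu)\leq NH(z)/\mu$.
\end{lemma}

Proof. Let $z=0$, $T=1$, and $\phi^*(y)=\sup_{0\leq s<1}H(s,y)$. Let $\tau$
be the first time when $H(z_s)\geq\mu$. If $\tau<1$, then $\phi^*\geq\mu/N$
on the ball of radius $\sqrt{1-\tau}$ centered at $x_\tau$. By \eqref{gauss},
$x_1$ lies in this ball with conditional probability at least $1/N$. Hence
\begin{equation}\label{max1}
P^0_0(H^*>\mu)\leq NP_0^0\big(\phi^*(x_1)\geq\mu/N\big)
\leq N\sum_{j\geq1}e^{-j^2/N}|B_j\cap\{\phi^*\geq\mu/N\}|.
\end{equation}
For $|y|\geq1\geq r$ we have $r^{-d}e^{-|y|/r}\leq Ne^{-|y|}$. Therefore
$$
\phi^*\leq N\bM(\phi I_{B_{j+1}})+Ne^jH(0)\quad\text{on}\quad B_j.
$$
Also $\|\phi I_{B_{j+1}}\|_{L_1}\leq Ne^jH(0)$. By the weak type inequality
for $\bM$, the $j$th measure in \eqref{max1} is at most $Nj^de^jH(0)/\mu$.
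\qed

The next lemma reduces everything to one lower bound for a probability.

\begin{lemma}\label{crit}
Let $\hat b_{2,r_0}\leq M_0$, $A\geq2$, $c\in(0,1)$. Suppose that for all
$T,\phi$ and all $z=(t,x)$ with $0<T-t\leq r_0^2$
\begin{equation}\label{escape}
P^b_z\big(H^*<AH(z)\big)\geq c.
\end{equation}
Then for $p\geq4c^{-1}\ln A$ estimate \eqref{point} holds if $r\leq r_0$, and
\eqref{main} holds with $r_0$ in place of $\rho_0$. The constants depend only
on $d,\delta,M_0,A,c,p$.
\end{lemma}

Proof. Here $N$ depends on the quantities just listed. Let $\tau_k$ be the
first time when $H(z_s)=A^kH(z)$. By \eqref{escape} and the strong Markov
property,
$$
P^b_z\big(\phi(x_T)>A^kH(z)\big)\leq P^b_z(\tau_k<T)\leq(1-c)^k.
$$
Take $m=2c^{-1}\ln A$ and $\phi=|f|^m$. Since $A^{1/m}=e^{c/2}$,
\begin{equation}\label{um}
|u(z)|\leq H^{1/m}(z)\Big(1+\sum_{k\geq0}A^{(k+1)/m}(1-c)^k\Big)
\leq NH^{1/m}(z).
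\end{equation}
This and H\"older's inequality prove \eqref{point}.

Let $\psi=e^{-\lambda|x|}$, $g=|f|^m\psi^{m/p}$,
$r_1=\min(r_0,1/(2\lambda))$, and first suppose that $T\leq r_1^2$. By
\eqref{um},
$$
(|u|^m\psi^{m/p})(t,x)\leq Ng_r(x),\qquad
g_r(x):=r^{-d}\int_{\bR^d}e^{-|x-y|/(2r)}g(y)\,dy.
$$
Hence, by Young's inequality,
\begin{equation}\label{young}
\sup_{0\leq t\leq T}\int_{\bR^d}|u(t,x)|^p\psi\,dx\leq N\int_{\bR^d}|f|^p\psi\,dx.
\end{equation}
In the variables $(x,r)$ the measure $\nu=|b|^2I_{(0,T)}(t)\,dxdt$ satisfies
$\nu(B_\rho(x)\times(0,\rho))\leq N\rho^d$ for all $x,\rho$. For such
measures Carleson's embedding theorem (see Chapter II, \S2 of \cite{St})
gives $\int g_r^s(x)\,d\nu\leq N\int(\bM g)^s\,dx$. With $s=p/m\geq2$ we
obtain
\begin{equation}\label{carl}
\int_0^T\!\!\int_{\bR^d}|b|^2|u|^p\psi\,dxdt\leq N\int_{\bR^d}|f|^p\psi\,dx.
\end{equation}
Multiply $\cL u=0$ by $|u|^{p-2}u\psi$ and integrate by parts, which is
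legitimate because $u$ and its derivatives decay exponentially in $x$. This
gives
$$
\int_0^T\!\!\int_{\bR^d}|u|^{p-2}|Du|^2\psi\,dxdt
\leq N\int_{\bR^d}|f|^p\psi\,dx
+N\int_0^T\!\!\int_{\bR^d}(\lambda^2+|b|^2)|u|^p\psi\,dxdt.
$$
Since $\lambda^2T\leq1$, estimates \eqref{young} and \eqref{carl} yield
\eqref{main}. For general $T$ apply the same argument successively on at most
$1+T/r_1^2$ intervals of length not exceeding $r_1^2$. \qed

To prove the theorem we check \eqref{escape} with $r_0=\rho_0$. Note that
$\hat b_{2,\rho_0}\leq2M$. We may take $z=0$, $T=1$, $\rho_0\geq1$. By
\eqref{gauss} the continuous function $\Phi=G^0(|b|^2I_{(0,1)\times\bR^d})$
satisfies
$$
\int_{C_{1/2}}\Phi\,dxdt\leq N\int_0^1\!\!\int_{\bR^d}|b|^2e^{-|x|^2/N}\,dxdt
\leq NM^2.
$$
Therefore, for sufficiently large $N$, Lemma \ref{hit} applies in $C_{1/2}$
to the set $F=\bar C_{1/2}\cap\{\Phi\leq NM^2\}$. Thus $F$ is hit before
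leaving $C_{1/2}$ with probability at least $\exp(-NM^{d+1})$.

By \eqref{slow}, $H\leq N_2H(0)$ on $\bar C_{1/2}$ with $N_2=N_2(d)$. By
Lemma \ref{max} there is $A=A(d,\delta)>N_2+1$ such that
$P^0_{z'}(H^*<AH(0))\geq1/2$ for $z'\in F$. By Lemma \ref{entropy} the
$P^b_{z'}$-probability of the same event is at least $\exp(-NM^2)$. The
strong Markov property gives \eqref{escape} with $c=\exp(-NM^{d+1})$. It
remains to apply Lemma \ref{crit} and to increase $N_0$, which only
strengthens \eqref{ass}. \qed

\section{Proof of Theorem \ref{th3} (i)}

Write $q=p_0$ and let $N$ depend also on $q$. Set $R=M^{q'/2}\geq1$ and
$r_0=\rho_0/R$. By Lemma \ref{crit} it suffices to prove \eqref{escape} with
$A=Ne^{3R}$ and $c=\exp(-NR^2)$. We may take $z=0$, $T=1$, and
$\hat b_{q,R}\leq M$.

{\em Step 1. A good sphere\/}. Let $\tilde b(s,y)=R^{-1}b(s,Ry)I_{(0,1)}(s)$.
For any $y_0$
\begin{equation}\label{tilde}
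\int_\bR\int_{B_1(y_0)}|\tilde b|^q\,dyds\leq NM^qR^{2-2q}=N.
\end{equation}
The inequality $q>d+1$ means that $(dq-2)/(q-2)<d+2$. So we can fix
$\theta\in(1/2,1)$ and $\gamma\in(0,1)$ such that
$(2\theta dq-2\gamma)/(q-2)<d+2$. By Fubini's theorem there is
$\rho\in(0,1/2)$ for which
$$
\int_{Q_2}|\tilde b(z')|^q\,\big|\,\|z'\|-\rho\big|^{-\gamma}\,dz'\leq N.
$$
By H\"older's inequality and the choice of $\theta,\gamma$,
\begin{equation}\label{sphere}
\int_{Q_2}|\tilde b(z')|^2\|z'-\tilde z\|^{-2\theta d}\,dz'\leq N
\quad\text{whenever}\quad\|\tilde z\|=\rho.
\end{equation}
Stop the process when $\|(s,x_s/R)\|=\rho$. Up to that time
$H(z_s)\leq2^de^RH(0)$ by \eqref{slow}. Hence we need only show that
\begin{equation}\label{goal}
P^b_z\big(H^*<AH(0)\big)\geq\exp(-NR^2)
\end{equation}
for each $z=(t,x)$ with $t\geq0$ and $\|(t,x/R)\|=\rho$.

{\em Step 2. Comparison processes\/}. For $v\in B_1$ let
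$\varphi(s)=Rv(s-t)^\theta$, and let $P^v$ be the law of the process started
at $z$ with the drift $\varphi'(s)$. Under $P^v$ the process
$y_s=x_s-\varphi(s)$ corresponds to the matrix $a(s,\cdot+\varphi(s))$ and
zero drift. Since $|\varphi(1)-\varphi(s)|\leq R\sqrt{1-s}$, we have
$H(z_s)\leq Ne^RH(s,y_s+\varphi(1))$. Lemma \ref{max}, applied to $y_s$ and a
translate of $\phi$, and \eqref{slow} give
$$
P^v(H^*>\mu)\leq Ne^RH(t,x+\varphi(1))/\mu\leq Ne^{3R}H(0)/\mu.
$$
Thus, for suitable $A=Ne^{3R}$, the event in \eqref{goal} has
$P^v$-probability at least $1/2$ for every $v$.

Put $\sigma=s-t$. By \eqref{gauss} the density of $(x_s-x)/R$ at a point $y$,
integrated over $v\in B_1$, is at most
$$
NR^d\sigma^{-d/2}\int_{B_1}e^{-R^2|y-v\sigma^\theta|^2/(N\sigma)}\,dv
\leq N\sigma^{-\theta d}e^{-|y|^2/(N\sigma)}
\leq N\frac{e^{-|y|^2/N}}{\|(\sigma,y)\|^{2\theta d}}.
$$
In the first inequality we write the exponential as the product of its two
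square roots. One of them is integrated over all $v\in\bR^d$. The other is
estimated by using $R\geq1$ and $|v|\sigma^\theta\leq\sqrt\sigma$. Now
\eqref{sphere} in $Q_2$ and \eqref{tilde} outside $Q_2$ imply that
$$
\int_{B_1}E^v\int_t^1|b(z_s)|^2\,dsdv\leq NR^2.
$$
Also $\int_t^1|\varphi'|^2\,ds\leq NR^2$, because $\theta>1/2$. So for some
$v$ Lemma \ref{entropy} applies with $b^*=\varphi'$ and $K=NR^2$, and
\eqref{goal} follows. \qed

\section{Proof of Theorem \ref{th2}}

From now on $a=(\delta^{ij})$. Our drifts are bounded and Lipschitz in $x$,
so \eqref{sde} can be solved for each continuous path $w$. Set
$\osc_Iw=\sup_{s,t\in I}|w_t-w_s|_\infty$. For $s<t$, if the condition on the
left holds along the trajectory on $[s,t]$, then
\begin{align}
b^i\geq0&\ \Longrightarrow\ x^i_t\geq x^i_s-\osc_{[s,t]}w,\label{f1}\\
x^ib^i\leq0&\ \Longrightarrow\ |x^i_t|\leq|x^i_s|+\osc_{[s,t]}w,\label{f2}\\
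b^i=-\Lambda x^i&\ \Longrightarrow\
|x^i_t|\leq e^{-\Lambda(t-s)}|x^i_s|+\osc_{[s,t]}w.\label{f3}
\end{align}
Here $\Lambda>0$ and there is no summation in $i$. To get \eqref{f2} consider
the last zero of $x^i$ in $[s,t]$, if there is one. In \eqref{f3} the
difference $x^i_t-e^{-\Lambda(t-s)}x^i_s$ is an average of the increments
$w^i_t-w^i_r$, $r\in[s,t]$.

Given $L\geq2$, by a {\em copy\/} of a field $b$ on $[t_0,t_0+L^{-2})$
centered at $y$ we mean the field $Lb(L^2(t-t_0),L(x-y))$. The
{\em rescaled path\/} on this interval is $L(w_{t_0+s/L^2}-w_{t_0})$,
$s\in[0,1]$.

\begin{lemma}\label{self}
Let $1\leq q<d+2$ and let fields $b_k$, $k\geq0$, vanish for $t\notin[0,1)$.
Suppose that $|b_0|\leq K$, that $b_{k+1}$ is a copy of $b_k$ on each of
several disjoint intervals, and that $|b_{k+1}|\leq K$ for all other $t$. If
\begin{equation}\label{large}
\int_{\bR\times B_r(x)}|b_k|^q\,dydt\leq Kr^{d+2-q}
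\quad\text{for all $k$, $x$, and $r\geq1$},
\end{equation}
then $\sup_k\hat b_{k,q,\infty}<\infty$.
\end{lemma}

Proof. We need only consider $C_r(z)$ with $L^{-j-1}<r\leq L^{-j}$, $j\geq0$.
The $j$ times iterated copies in $b_k$ occupy disjoint time intervals of
length $L^{-2j}$ (there are none if $j>k$). Outside these intervals
$|b_k|\leq KL^j\leq K/r$. The cylinder meets at most two of them. By
\eqref{large} with $r=1$, each of the two contributes at most
$KL^{-j(d+2-q)}\leq K(Lr)^{d+2-q}$ to the integral of $|b_k|^q$ over the
cylinder. \qed

We now prove the theorem. Write $q=p_0$ and $x=(x^1,x')$.

{\em Step 1. Construction\/}. Choose successively an integer $L\geq16$ and
numbers $A\geq1$, $\Lambda>0$ such that
$$
16L^{q-d-1}\leq\frac12,\qquad
\pi_0:=P(\osc_{[0,1]}w>A)\leq\frac1{(16L)^2},\qquad
3e^{-\Lambda/L^2}\leq\frac1L.
$$
Let $\ell_k=2^kA$ and $\Pi_k=[-A,\ell_k+A]\times[-3A,3A]^{d-1}$. Take smooth
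$\chi_k$ with values in $[0,1]$, equal to one on $\Pi_k$ and supported in
$(-4\ell_k,4\ell_k)\times(-4A,4A)^{d-1}$.

Set $b_0=2A\chi_0e_1I_{[0,1)}(t)$. Given $b_k$, the field $b_{k+1}$ consists
of two identical {\em runs}, the first starting at time zero and the second
following it. A run consists of $4L$ stages, $j=0,\dots,4L-1$. Stage $j$
occupies two consecutive time intervals of length $L^{-2}$. On the first one
\begin{equation}\label{focus}
b_{k+1}=\chi_{k+1}(x)\,(AL,-\Lambda x').
\end{equation}
On the second one $b_{k+1}$ is the copy of $b_k$ centered at $y_je_1$, where
$y_j=-A+j\ell_k/L$. The two runs take time $16/L\leq1$, and for all other $t$
we set $b_{k+1}=0$. By induction,
\begin{equation}\label{mono}
b_k^1\geq0,\qquad x^ib_k^i\leq0\ \text{ for each }i\geq2,\qquad
b_k=0\ \text{ if }|x^1|\geq4\ell_k.
\end{equation}

{\em Step 2. The Morrey norm\/}. Let
$J_k=\sup_{x^1}\int|b_k|^q\,dx'dt$. The copy used in stage $j$ vanishes
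unless $|x^1-y_j|<4\ell_k/L$. So on any hyperplane $x^1=\text{const}$ at most
$8$ copies from each run are nonzero. The field \eqref{focus} is bounded
independently of $k$ and vanishes for $|x'|_\infty\geq4A$. Hence
$$
J_{k+1}\leq N+16L^{q-d-1}J_k\leq N+J_k/2
$$
with $N$ independent of $k$, and the $J_k$ are bounded. The integral in
\eqref{large} is at most $2rJ_k\leq2r^{d+2-q}J_k$. By Lemma \ref{self},
$\hat b_{k,q,\infty}\leq M=M(d,q)$.

{\em Step 3. Good paths\/}. Let $\Omega_0=\{w:\osc_{[0,1]}w\leq A\}$. Given
$\Omega_k$, call a run of $b_{k+1}$ good if the rescaled paths on all its
$8L$ intervals belong to $\Omega_k$. Let $\Omega_{k+1}$ be the set of
$w\in\Omega_0$ for which at least one of the two runs is good. The runs use
independent increments, so $\pi_k=P(w\notin\Omega_k)$ satisfies
$$
\pi_{k+1}\leq\pi_0+(8L\pi_k)^2.
$$
By induction $\pi_k\leq2\pi_0\leq1/2$ for all $k$. We claim that for the
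solution of \eqref{sde} with drift $b_k$
\begin{equation}\label{sweep}
w\in\Omega_k,\quad x_0^1\geq0,\quad|x_0'|_\infty\leq2A
\quad\Longrightarrow\quad x^1_1\geq\ell_k.
\end{equation}

If the conclusion fails, then by \eqref{mono}, \eqref{f1}, and \eqref{f2}
\begin{equation}\label{inside}
x_t\in\Pi_k\quad\text{and}\quad x^1_t<\ell_k+A\quad\text{for all }t\in[0,1].
\end{equation}
For $k=0$ this gives $x_1^1\geq2A-A=\ell_0$, a contradiction.

Assume that \eqref{sweep} holds for $k$ and fails for $k+1$. Then
\eqref{inside} holds for $k+1$, and $\chi_{k+1}=1$ along the trajectory.
Consider a good run. At its beginning $x^1\geq-A=y_0$. Suppose that
$x^1\geq y_j$ at the beginning of stage $j$. On the first interval of this
stage the oscillation of $w$ is at most $A/L$, and the drift adds $A/L$ to
$x^1$. By \eqref{f3}, at the end of this interval
$$
x^1\geq y_j,\qquad|x'|_\infty\leq3Ae^{-\Lambda/L^2}+A/L\leq2A/L.
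$$
So on the second interval we can apply \eqref{sweep} to $L(x-y_je_1)$ and the
rescaled path. We find that $x^1\geq y_j+\ell_k/L=y_{j+1}$ at the end of the
stage. At the end of the run $x^1\geq-A+4\ell_k\geq\ell_{k+1}+A$, which
contradicts \eqref{inside}. This proves \eqref{sweep}.

{\em Step 4. Conclusion\/}. Multiply $b_k$ by a smooth function of $x^1$ with
values in $[0,1]$, equal to one for $x^1\leq\ell_k+A$ and to zero for
$x^1\geq\ell_k+2A$. These are the drifts in the theorem. They satisfy
\eqref{mono} and the same Morrey bound. They also satisfy \eqref{sweep},
because a trajectory violating \eqref{sweep} obeys \eqref{inside} and
therefore solves the equation with the original drift.

If $x_0\in[0,\ell_k]\times[-1,1]^{d-1}$ and $w\in\Omega_k$, then
$\ell_k\leq x^1_1\leq\ell_k+3A$ and $|x_1'|_\infty\leq3A$. Take
$f\in C_0^\infty(\bR^d)$ with $0\leq f\leq1$ and $f=1$ on $[-3A,3A]^d$. Then
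$u_k(0,x_0)=Ef(x_1-\ell_ke_1)\geq1/2$. \qed

\section{Proofs of Theorems \ref{th3} (ii) and \ref{th4}}

Write $q=p_0$. Fix a smooth $\chi$ with values in $[0,1]$, equal to one for
$|x|_\infty\leq3$ and to zero for $|x|_\infty\geq4$.

{\bf Proof of Theorem \ref{th3} (ii)}. Take $R\geq1$ and an integer $n\geq1$,
and let $t_k=1-4^{-k}$. Set
$$
b(t,x)=-2\cdot4^kx\,\chi(2^kx/R)\quad\text{for}\quad t_k\leq t<t_{k+1},\quad
0\leq k<n,
$$
and $b=0$ for other $t$. Since $2<q<d+2$, for any $z,r$ and $s_k=2^kr$
$$
r^{q-d-2}\int_{C_r(z)}|b|^q\,dxdt
\leq NR^q\sum_ks_k^q\min(1,s_k^{-2})\min(1,R^ds_k^{-d})\leq NR^{2q-2}.
$$
Thus $\hat b_{q,\infty}\leq N_3R^{2/q'}$ with $N_3=N_3(d,q)$. For $M\geq N_3$
we define $R$ by $N_3R^{2/q'}=M$.

Let $\kappa=P(\osc_{[0,1]}w>R/4)\leq Ne^{-R^2/N}$. With probability at least
$(1-\kappa)^{n+1}$ we have $\osc_{[t_k,t_{k+1}]}w\leq2^{-k}R/4$ for all $k<n$
and $\osc_{[t_n,1]}w\leq2^{-n}R/4$. Suppose that this happens and
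$|x_0|_\infty\leq R$. Since $e^{-3/2}<1/4$, it follows by induction from
\eqref{f2} and \eqref{f3} that $|x_{t_k}|_\infty\leq2^{-k}R$ for $k\leq n$.
Hence $f(x_1)=1$ for $f(x)=\chi(2^nx/R)$. Therefore
$$
\|u(0,\cdot)\|^p_{L_p}/\|f\|^p_{L_p}\geq4^{-d}2^{nd}(1-\kappa)^{(n+1)p}.
$$
If $N_1$ is large enough, the assumptions on $M$ and $p$ imply that
$p\kappa\leq1/2$. Then $(1-\kappa)^p\geq1/2$, and the right-hand side tends
to infinity with $n$. \qed

\medskip
{\bf Proof of Theorem \ref{th4}}. Choose $L\geq2$, $A\geq1$, $\Lambda>0$ so
that
$$
2L^{q-d-2}\leq1/2,\qquad P(\osc_{[0,1]}w>A)\leq1/8,\qquad
3e^{-\Lambda/L^2}\leq1/L.
$$
Set $c_0=0$ and $\sfa_0=x(1+|x|^2)^{-d/2}I_{[0,1)}(t)$. For $t\in[0,1)$ we
have $\operatorname{div}\sfa_0=d(1+|x|^2)^{-d/2-1}>0$. Also
$\sfa_0\in L_q(\bR^{d+1})$, because $q>2$.

Given $(c_k,\sfa_k)$, divide $[0,4L^{-2})$ into four equal intervals. On the
first and the third put $(c_{k+1},\sfa_{k+1})=(-\Lambda x\chi(x/A),0)$. On
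the second and the fourth put the copy of $(c_k,\sfa_k)$ centered at the
origin. For other $t$ put zero. The integrals $J_k$ of $|(c_k,\sfa_k)|^q$
over $\bR^{d+1}$ satisfy $J_{k+1}\leq N+J_k/2$. By Lemma \ref{self} the norms
$\hat c_{k,q,\infty}$ and $\hat\sfa_{k,q,\infty}$ are bounded by some
$M_1=M_1(d,q)$.

We have $V_k:=\operatorname{div}\sfa_k\geq0$ and $x^ic_k^i\leq0$ for each
$i$. Let $x_t$ solve \eqref{sde} with drift $c_k$, and set
$$
m_k=\inf_{|x_0|_\infty\leq2A}E\int_0^1V_k(t,x_t)I_{|x_t|_\infty\leq3A}\,dt.
$$
Clearly $m_0>0$. Consider the drift $c_{k+1}$ and either of its two copies.
By \eqref{f2} and \eqref{f3}, with probability at least $3/4$ we have
$|x_t|_\infty\leq2A/L$ at the time when this copy starts. The Markov property
and scaling give $m_{k+1}\geq2(3/4)m_k$, so that $m_k\to\infty$.

Take $f(x)=\chi(x/(2A))$, $\sfa=\varepsilon\sfa_k/M_1$, $b=c_k-\sfa/2$, and
$M=M_1+1$. Then
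$$
\cL u=\partial_tu+(1/2)\Delta u+c_k^iD_iu+\frac\varepsilon{2M_1}V_ku.
$$
By \eqref{f2}, $E(f(x_1)\mid x_t)\geq1/2$ if $|x_t|_\infty\leq3A$. Hence, by
the Feynman--Kac formula and the inequality $e^s\geq s$, for $x_0\in B_1$
$$
u(0,x_0)=Ef(x_1)\exp\Big(\frac\varepsilon{2M_1}\int_0^1V_k(t,x_t)\,dt\Big)
\geq\frac{\varepsilon m_k}{4M_1}.
$$
This exceeds $K$ for large $k$. \qed

\end{document}
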